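\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[The forcing threshold for finite dimensionality in critical SQG]{The forcing threshold for finite dimensional dynamics of critical SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\RSZ{{\mathcal R}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\LL{{\mathcal L}}
\def\NN{{\mathcal N}}
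\def\XX{{\mathcal X}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We show that the forced critical surface quasi-geostrophic equation (SQG) on the torus has a global attractor of finite fractal dimension for every force in the scale invariant space $L^2$. The same is true whenever the force has a small relative form bound with respect to the dissipation, for instance when it is the sum of a bounded function and a small function in weak $L^2$. This is sharp: we construct a force bounded by a large multiple of $1/|x|$, hence in $L^p$ for all $p<2$, whose attractor has infinite Hausdorff dimension. For bounded forces our estimate of the dimension is a single exponential of the Grashof number, in place of the known double exponential. The main tool is a monotonicity formula for the Poisson $A_2$ characteristic of an exponential of the solution. It makes the mean oscillation small at small scales, and requires neither an $L^\infty$ nor a H\"older bound.
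\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A dissipative fluid equation driven by a steady force is expected to retain only finitely many degrees of freedom at large times, because its small scales are damped. A singular force works against this, since it feeds all scales at once. In this paper we locate the degree of singularity at which finite dimensionality is lost, for an equation in which dissipation and advection are of the same order.

We consider the forced critical surface quasi-geostrophic equation
\begin{equation}\label{eq:SQG}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda\theta=f,\qquad u=\RSZ^\perp\theta,\qquad \theta(\cdot,0)=\theta_0
\end{equation}
on $\TT^2=[-\pi,\pi]^2$. Here $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$, $\RSZ=\nabla\Lambda^{-1}$, and the force $f$ does not depend on time. Forces, data and solutions have zero mean. The scaling of the equation preserves the $L^\infty$ norm of $\theta$ and the $L^2$ norm of $f$.

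The equation models the temperature on the boundary of a rotating stratified fluid~\cite{CMT94}. Global regularity in the unforced case was proved by Kiselev, Nazarov and Volberg~\cite{KNV07} and by Caffarelli and Vasseur~\cite{CV10}. Other proofs are given in \cite{KN09,CV12,CTV15,Cas26}, and a gradient bound of exponential type in \cite{Cho21}. These arguments pass through an $L^\infty$ bound and a modulus of continuity. Neither is available for $f\in L^2$, since even $\Lambda^{-1}f$ may then be unbounded.

The long time behavior was studied by Constantin, Tarfulea and Vicol~\cite{CTV15}. For $f\in L^\infty\cap H^1$ they constructed a compact attractor in $H^1$ and proved that its fractal dimension is finite. In terms of the Grashof number $G=\kappa^{-2}\|f\|_{L^\infty}$, the constants in their proof give a bound of size $\exp(G^{CG})$ for large $G$, which depends on $\|f\|_{H^1}$ as well. Constantin, Coti Zelati and Vicol~\cite{CCZV16} showed that bounded subsets of $H^1$ are attracted uniformly. Cheskidov and Dai obtained a determining wavenumber of size $G^{CG}$ for the same forces~\cite{CD18b}. For $f\in L^p$ with $p>2$ they constructed a compact attractor in $L^2$ for vanishing viscosity solutions~\cite{CD18a}, without a bound on its dimension. Coti Zelati and Kalita~\cite{CZK17} proved that this attractor is bounded in $H^1$ when $f\in L^\infty\cap H^{1/2}$. They identified $f\in L^2$ as the minimal requirement for their regularity theorem, and doubted that it would suffice~\cite[Remark~1.4]{CZK17}. Bounded domains are treated in \cite{AL24}. We know of no earlier result on the attractor for forces of critical regularity.

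Our results are the following. For every $f\in H^{-1/2}$ the weak solutions of \eqref{eq:SQG} have a compact global attractor $\AA$ in $L^2$ (Theorem~\ref{thm:attractor}). We find a universal constant $\eps_0>0$ such that, if
\begin{equation}\label{eq:form:intro}
|\la f,\psi^2\ra|\le\kappa^2\Big(\eps_0\|\Lambda^{1/2}\psi\|_{L^2}^2+G\|\psi\|_{L^2}^2\Big)\qquad\mbox{for all }\psi\in C^\infty(\TT^2)
\end{equation}
and some $G\ge0$, then the fractal dimension of $\AA$ obeys
\begin{equation}\label{eq:dim:intro}
\dim_f(\AA)\le\exp\big(C(1+G)\big)
\end{equation}
with a universal constant $C$ (Theorem~\ref{thm:finite}). Condition \eqref{eq:form:intro} holds for {\em every} $f\in L^2$, with no restriction on size. For such forces the equation is globally well-posed for $H^1$ data, and $\AA$ is compact and attracting in $H^1$. If $f$ is bounded one may take $G=\kappa^{-2}\|f\|_{L^\infty}$. Thus, in the setting of \cite{CTV15}, we remove one exponential and all dependence on $\|f\|_{H^1}$. The determining wavenumber obeys the same bound (Corollary~\ref{cor:modes}).

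Condition \eqref{eq:form:intro} also holds when $|f(x)|\le a\kappa^2/|x|$ with $a$ small. We show that for large $a$ there is such a force, smooth away from the origin, whose attractor has {\em infinite} Hausdorff dimension (Theorem~\ref{thm:infinite}). In particular, {\em the attractor is finite dimensional for all $f\in L^p\cap H^{-1/2}$ if and only if $p\ge2$.}

The positive results come from a monotonicity formula (Theorem~\ref{thm:mono}). Let $P_r$ be the Poisson kernel, let $K$ be a large universal constant, and take $\kappa=1$. We prove that
\begin{equation}\label{eq:J}
J(r,\theta)=\max_{X\in\TT^2}\,(P_r*e^{K\theta})(X)\,(P_r*e^{-K\theta})(X),
\end{equation}
evaluated along a solution at the scale $r=T-t$, decays like a {\em universal} power of $r$ for as long as it exceeds $4$. The reason is that the dissipation of $e^{\pm K\theta}$ controls increments of the velocity with a factor $1/K$, whatever the size of $\theta$. Once $J\le4$, the mean oscillation of $\theta$ at scale $r$ is $O(1/K)$.

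Several ingredients of this argument have a history. The pointwise dissipation of convex functions goes back to C\'ordoba and C\'ordoba~\cite{CC04}, and its use to control the velocity is taken from \cite{CV12,CTV15}. Products of positive and negative exponential moments appear in Moser's proof of the Harnack inequality~\cite{Mos61}, and backward kernels are customary in parabolic monotonicity formulas, see e.g.~\cite{Str88}. The formula for \eqref{eq:J} appears to be new.

Small mean oscillation is what is needed to estimate the difference of two solutions in $H^{-1/2}$, as observed by Marchand~\cite{Mar08}. From that estimate we obtain \eqref{eq:dim:intro} by covering short pieces of trajectories, in the spirit of \cite{MP02}. For the negative result we follow the classical route of bounding the dimension from below by the number of unstable directions of a steady state~\cite{BV92}. We nest infinitely many rescaled copies of the unstable vortex of Castro, Faraco, Mengual and Solera~\cite{CFMS25}, and use a degree argument to show that the directions gained at one step survive all later steps. Unstable vortices have been used with time dependent forces to prove non-uniqueness~\cite{ABC22,CFMS25,MS26}.

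We do not know whether the right side of \eqref{eq:dim:intro} can be replaced by a power of $G$. Nor do we settle uniqueness for general $L^2$ data, for which we only exclude branching at positive times. See \cite{Yuz26} for a generic uniqueness result.

\section{Preliminaries}\label{sec:prelim}

Functions on $\TT^2$ are identified with periodic functions on $\RR^2$, and convolutions are taken on $\RR^2$. We write $\|\phi\|_{H^s}=\|\Lambda^s\phi\|_{L^2}$, which is only a seminorm for functions of nonzero mean. We denote by $Q_N$ the projection onto the Fourier modes $|k|\le N$, and by $B_r$ the ball of radius $r$ about the origin.

\begin{remark}[\bf Scaling]\label{rem:scaling}
If $\theta$ solves \eqref{eq:SQG}, then $\kappa^{-1}\theta(x,t/\kappa)$ solves the equation with diffusivity $1$ and force $\kappa^{-2}f$. We therefore set $\kappa=1$ from now on.
\end{remark}

\begin{remark}[\bf Constants]\label{rem:constants}
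The letters $C,c,c_0,c_1,\dots$ denote positive constants which do not depend on the parameter $K$ in \eqref{eq:J}. They are universal unless stated otherwise. Constants $C_K$ may depend on $K$. We require $K\ge2$ to exceed a universal constant at three places: in the proofs of Theorem~\ref{thm:mono}, Proposition~\ref{prop:difference} and Theorem~\ref{thm:absorbing}. We fix such a $K$ and set
\[
\eps_0=K^{-2}.
\]
Thus $\eps_0$ and $C_K$ are in the end universal as well.
\end{remark}

For $\phi,\psi\in H^{1/2}$ we have
\begin{equation}\label{eq:Dirichlet}
\la\Lambda\phi,\psi\ra=\frac1{4\pi}\int_{\TT^2}\int_{\RR^2}\frac{(\phi(x)-\phi(y))(\psi(x)-\psi(y))}{|x-y|^3}\,dy\,dx .
\end{equation}
The Poisson kernel is
\[
P_r(x)=\frac{r}{2\pi\rho(x)^3},\qquad\rho(x)=(r^2+|x|^2)^{1/2}.
\]
It has unit mass and satisfies $\partial_rP_r=-\Lambda P_r$ and $|\nabla\log P_r|\le3/\rho$.

\begin{definition}[\bf Admissible forces]\label{def:admissible}
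A force $f\in H^{-1/2}$ is admissible, with constant $G\ge0$, if
\begin{equation}\label{eq:form}
|\la f,\psi^2\ra|\le\eps_0\|\psi\|_{H^{1/2}}^2+G\|\psi\|_{L^2}^2
\end{equation}
for all real $\psi\in C^\infty(\TT^2)$, of arbitrary mean.
\end{definition}

Bounds of this type are familiar for the operator $\Lambda+f$, see \cite{MV04}. By mollification \eqref{eq:form} extends to $\psi\in H^{1/2}\cap L^\infty$, and then by truncation to all $\psi\ge0$ with $\psi,\psi^2\in H^{1/2}$. In both steps the squares converge weakly in $H^{1/2}$. Writing $4\phi=(\phi+1)^2-(\phi-1)^2$ we also see that
\begin{equation}\label{eq:f:G}
\|f\|_{H^{-1/2}}\le C(1+G).
\end{equation}

\begin{remark}[\bf Examples]\label{rem:examples}
A bounded force is admissible with $G=\|f\|_{L^\infty}$. The Lorentz space embedding $H^{1/2}\subset L^{4,2}$ gives
\[
\int_{\TT^2}|g|\psi^2\,dx\le C\|g\|_{L^{2,\infty}}\big(\|\psi\|_{H^{1/2}}^2+\|\psi\|_{L^2}^2\big).
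\]
Hence $f=f_1+f_2$ is admissible, with $G=1+\|f_1\|_{L^\infty}$, as soon as $\|f_2\|_{L^{2,\infty}}\le\eps_0/C$. This covers all of $L^2$, all of $L^{2,q}$ for $q<\infty$, and all forces bounded by a small multiple of $1/|x|$.
\end{remark}

By a {\em weak solution} on a time interval $I$ we mean any distributional solution of \eqref{eq:SQG} in the class
\begin{equation}\label{eq:class}
C_w(I;L^2)\cap L^2_{loc}(I;H^{1/2}),
\end{equation}
where $L^2_{loc}$ refers to compact subsets of $I$. For $\theta_0\in L^2$ and $f\in H^{-1/2}$ the Galerkin method gives a weak solution on $[0,\infty)$, as in \cite{Res95}. The next statement is a consequence of the commutator argument of DiPerna and Lions~\cite{DL89}. That this argument applies in the class \eqref{eq:class} is noted in \cite[Remark~2.2]{Yuz26}. We give the proof in Appendix~\ref{app:renorm}.

\begin{proposition}[\bf Renormalization]\label{prop:renorm}
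Let $f\in H^{-1/2}$, let $u$ be the velocity of a weak solution, and let $v$ be a mean-zero solution of
\begin{equation}\label{eq:linear}
\partial_tv+\nabla\cdot(uv)+\Lambda v=f
\end{equation}
in the class \eqref{eq:class}. If $\beta\in C^1(\RR)$ has a bounded and Lipschitz derivative, and $\phi\in C^\infty(\TT^2)$, then for all $s<t$ in $I$
\begin{equation}\label{eq:renorm}
\int_{\TT^2}\beta(v)\phi\,dx\,\Big|_s^t=\int_s^t\Big(\int_{\TT^2}\beta(v)\,u\cdot\nabla\phi\,dx+\la f-\Lambda v,\beta'(v)\phi\ra\Big)d\tau .
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\|v(t)\|_{L^2}^2+2\int_s^t\|v\|_{H^{1/2}}^2\,d\tau=\|v(s)\|_{L^2}^2+2\int_s^t\la f,v\ra\,d\tau .
\end{equation}
\end{proposition}

In particular every weak solution is continuous in $L^2$ and obeys
\begin{equation}\label{eq:L2}
\|\theta(t)\|_{L^2}^2\le e^{-t}\|\theta_0\|_{L^2}^2+\|f\|_{H^{-1/2}}^2 .
\end{equation}

Given $\theta$, we set $W_\pm=e^{\pm K\theta}$ and define the dissipation densities
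\begin{equation}\label{eq:D}
D_\pm(x)=\frac1{2\pi}\int_{\RR^2}\frac{\Phi\big(\pm K(\theta(y)-\theta(x))\big)}{|x-y|^3}\,dy,\qquad\Phi(s)=e^s-1-s\ge0 .
\end{equation}
They enter through the following two propositions.

\begin{proposition}[\bf Exponential identity]\label{prop:identity}
If $\theta,W_\pm\in H^{1/2}$ and $\phi\in C^\infty(\TT^2)$, then
\begin{equation}\label{eq:identity}
\pm K\la\Lambda\theta,W_\pm\phi\ra=\int_{\TT^2}W_\pm\big(\Lambda\phi+D_\pm\phi\big)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
With $W=W_\pm$ and $s=\pm K(\theta(y)-\theta(x))$ we have
\[
s\big((W\phi)(y)-(W\phi)(x)\big)-\big(W(y)-W(x)\big)\big(\phi(y)-\phi(x)\big)=(W\phi)(x)\Phi(s)+(W\phi)(y)\Phi(-s).
\]
Integrate as in \eqref{eq:Dirichlet} and use the symmetry in $x$ and $y$. The case $\phi=1$ shows that $W_\pm D_\pm\in L^1$.
\end{proof}

\begin{proposition}[\bf Velocity increments]\label{prop:velocity}
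Let $\theta\in L^2$, $u=\RSZ^\perp\theta$ and $D=\min\{D_+,D_-\}$. For all $x,x'\in\RR^2$ outside a null set,
\begin{equation}\label{eq:velocity}
|u(x)-u(x')|\le\frac CK\Big(1+|x-x'|\big(D(x)+D(x')\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $d=|x-x'|>0$ and $m(s)=\min\{s^2,|s|\}$. Then $m(s)\le e\,\Phi(\pm s)$, and $|s|\le\lambda m(s)+\lambda^{-1}$ for every $\lambda\ge1$. We choose $\lambda=\max\{1,d/|z|\}$, so that $\min\{|z|^{-2},d|z|^{-3}\}=d/(\lambda|z|^3)$, and obtain
\begin{equation}\label{eq:Omega}
\Omega(x):=\int_{\RR^2}|\theta(x+z)-\theta(x)|\min\Big\{\frac1{|z|^2},\frac d{|z|^3}\Big\}dz
\le\frac{C\,d\,D(x)}{K}+\frac1K\int_{\RR^2}\frac{d}{\lambda^2|z|^3}\,dz .
\end{equation}
The last integral equals $4\pi$.

The function $u_d=P_d*u$ is obtained by integrating $\theta(x+z)$ against $R_d(z)=(2\pi)^{-1}z^\perp(d^2+|z|^2)^{-3/2}$, and $u$ corresponds to $R_0$. The kernel $R_0-R_d$ is odd and is bounded by $C\min\{|z|^{-2},d|z|^{-3}\}$. We may thus subtract the constant $\theta(x)$ under the integral and get
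\[
|u(x)-u_d(x)|\le C\,\Omega(x).
\]
This holds wherever the principal value at $z=0$ represents $u$, a set of full measure which does not depend on $d$. The same bound holds at $x'$. Next, $\nabla R_d$ has zero integral, and $|\nabla R_d(y-x'')|\le C(d+|y-x|)^{-3}$ when $|x''-x|\le d$. Subtracting $\theta(x)$ again gives $d|\nabla u_d|\le C\Omega(x)$ on the segment from $x$ to $x'$. Altogether $|u(x)-u(x')|\le C(\Omega(x)+\Omega(x'))$, and \eqref{eq:velocity} follows from \eqref{eq:Omega}.
\end{proof}

\section{A monotonicity formula for forced critical SQG}\label{sec:mono}

Throughout this section $f$ is admissible with constant $G$. We first check that the exponential moments in \eqref{eq:J} are finite. This step uses only that $u$ is divergence-free.

\begin{proposition}[\bf Exponential moments]\label{prop:exp}
Every weak solution on $[0,\infty)$ satisfies
\begin{equation}\label{eq:exp}
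\int_{\TT^2}e^{2K|\theta(x,t)|}dx\le\exp\Big(C_K\big(1+G+t^{-1}\|\theta_0\|_{L^2}\big)\Big),\qquad t>0 .
\end{equation}
If $s\ge0$ and $e^{2K|\theta(s)|}\in L^1$, then $W_\pm\in L^\infty(s,T;L^2)\cap L^2(s,T;H^{1/2})$ for every $T>s$.
\end{proposition}

\begin{proof}
Let $v$ be as in Proposition~\ref{prop:renorm}. Put $q=2K$ and, for $n\ge1$,
\[
\beta_n'(z)=qe^{q\min\{z,n\}},\qquad\beta_n(z)=\int_{-\infty}^z\beta_n',\qquad\psi_n=e^{K\min\{v,n\}} .
\]
Then $\beta_n(z)$ increases to $e^{qz}$, $\beta_n(z)\le(q^{-1}+z_+)\beta_n'(z)$, and $\beta_n'(v)=q\psi_n^2$. We have the two lower bounds
\[
\la\Lambda v,\beta_n'(v)\ra\ge4\|\psi_n\|_{H^{1/2}}^2,\qquad\la\Lambda v,\beta_n'(v)\ra\ge c_0\int_{\TT^2}v\beta_n'(v)\,dx .
\]
The first follows from \eqref{eq:Dirichlet} and $(a-b)(e^a-e^b)\ge4(e^{a/2}-e^{b/2})^2$. For the second, note that the integrand in \eqref{eq:Dirichlet} is nonnegative, bound the periodized kernel from below by a constant, and use that $v$ has zero mean. Since $q\eps_0\le1$, admissibility gives $\la f,\beta_n'(v)\ra\le\|\psi_n\|_{H^{1/2}}^2+G\int\beta_n'(v)$. We use \eqref{eq:renorm} with $\phi=1$ and half of each lower bound, and arrive at
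\begin{equation}\label{eq:beta:ODE}
\frac d{dt}\int\beta_n(v)+\frac{c_0}4\int\beta_n(v)+\|\psi_n\|_{H^{1/2}}^2\le\int\Big(G+\frac{c_0}{4q}+\frac{c_0}4v_+-\frac{c_0}2v\Big)\beta_n'(v)\le e^{C_K(1+G)} .
\end{equation}
Indeed, the integrand is negative where $v>4G/c_0+1/q$, and $|z|e^{qz}$ is bounded for $z\le0$. The same inequality holds for $-v$. Taking $v=\theta$, integrating from $s$, and letting $n\to\infty$ proves the second assertion.

To prove \eqref{eq:exp} we construct a solution $w$ of \eqref{eq:linear} with zero force and datum $\theta_0$, in the class \eqref{eq:class}, such that
\begin{equation}\label{eq:w:decay}
\|w(t)\|_{L^\infty}\le Ct^{-1}\|\theta_0\|_{L^2}.
\end{equation}
By weak compactness it suffices to prove this bound for mollified $u$ and $\theta_0$, where we argue as in \cite{CC04}. At a point $x$ where, say, $w(x)=M:=\|w\|_{L^\infty}$, we have for every $d>0$
\[
\Lambda w(x)\ge\frac1d\big(M-P_d*w(x)\big)\ge\frac1d\Big(M-\frac Cd\|\theta_0\|_{L^2}\Big).
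\]
Here we used $\sum_{k\ne0}e^{-2d|k|}\le Cd^{-2}$. Optimizing in $d$ gives $M'\le-cM^2/\|\theta_0\|_{L^2}$, whence \eqref{eq:w:decay}. Now $v=\theta-w$ solves \eqref{eq:linear} with zero datum, so \eqref{eq:beta:ODE} gives $\int e^{2K|v|}\le e^{C_K(1+G)}$ at all times. This and \eqref{eq:w:decay} prove \eqref{eq:exp}.
\end{proof}

We come to the main estimate of the paper. Set
\[
r_0=\frac1{256K(1+G)} .
\]

\begin{theorem}[\bf Monotonicity]\label{thm:mono}
Let $\theta$ be a weak solution on $[s,\infty)$ with $e^{2K|\theta(s)|}\in L^1$. If $s\le t<T\le s+r_0$, then
\begin{equation}\label{eq:mono}
J(T-t,\theta(t))\le\max\Big\{4,\ \Big(\frac{T-t}{T-s}\Big)^{1/128}J(T-s,\theta(s))\Big\}.
\end{equation}
\end{theorem}

Since $P_r$ has a heavy tail, the two averages in \eqref{eq:J} could be dominated by points far from $X$. The next lemma shows that at a maximum this does not happen for both of them. We write $Z_\pm=P_r*W_\pm$.

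\begin{lemma}[\bf Localization at a maximum]\label{lem:local}
Let $W_\pm\in L^1(\TT^2)$, and assume that $Z_+Z_-$ attains its maximum at $X=0$. Define probability measures on $\RR^2$ by
\begin{equation}\label{eq:mu}
d\mu_\pm=w_\pm P_r\,dx,\qquad w_\pm=W_\pm/Z_\pm(0).
\end{equation}
Then $\max\{\mu_+(B_{c_1r}),\mu_-(B_{c_1r})\}\ge1/4$, where $c_1=10^4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The period plays no role, so we rescale to $r=1$ and write $P=P_1$. The functions
\[
z_\pm(Y)=\frac{Z_\pm(Y)}{Z_\pm(0)}=\int\frac{P(x-Y)}{P(x)}\,d\mu_\pm(x)
\]
satisfy $z_+z_-\le1$ on $\RR^2$. Suppose that the conclusion fails. Then there is $R>c_1$ such that, after possibly exchanging the signs, $\mu_+(B_R)=1/2$ and $\mu_-(B_R)\le1/2$. If $|x|\ge R$ and $|Y|\le2R$, then $P(x-Y)\ge P(x)/27$. Hence $z_-\ge1/54$ and $z_+\le54$ on $B_{2R}$. With $\Omega=\{c_1-1\le|Y|\le2R\}$ this gives
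\[
\int_\Omega z_+P\,dY\le54\int_{|Y|\ge c_1-1}P\,dY\le\frac{54}{c_1-1}.
\]
On the other hand, let $c_1\le|x|\le R$. The unit ball about $x$ lies in $\Omega$, and $P\ge P(x)/8$ on this ball. Since $\int_{B_1}P\ge1/4$, Fubini's theorem yields
\[
\int_\Omega z_+P\,dY\ge\frac1{32}\,\mu_+(B_R\setminus B_{c_1})\ge\frac1{128}.
\]
The two bounds are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
We apply \eqref{eq:renorm} to $\pm\theta$ with $\beta'(z)=Ke^{K\min\{z,n\}}$ and $\beta(-\infty)=0$. By Proposition~\ref{prop:exp}, $\beta'(\pm\theta)\to KW_\pm$ weakly in $L^2(s,T;H^{1/2})$ as $n\to\infty$. In view of \eqref{eq:identity} the limit is
\begin{equation}\label{eq:W}
\partial_tW_\pm+\nabla\cdot(uW_\pm)+\Lambda W_\pm+W_\pm D_\pm=\pm KfW_\pm,
\end{equation}
in integrated form between any two times in $[s,T]$. By \eqref{eq:identity} with $\phi=1$, $W_\pm D_\pm$ is integrable in space and time. Thus $\partial_tW_\pm\in L^1(s,T;H^{-3})$.

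Let $r=T-t$ and $Z_\pm(\cdot,t)=P_r*W_\pm(t)$. As functions of $t$ with values in $C(\TT^2)$, the $Z_\pm$ are locally absolutely continuous on $[s,T)$ and differentiable almost everywhere. Since $Z_+Z_-\ge1$, the function $j(t)=\log J(T-t,\theta(t))$ is locally absolutely continuous too. Fix a time at which $j$ and $Z_\pm$ are differentiable, \eqref{eq:W} holds, and $\theta,W_\pm\in H^{1/2}$. Translate so that the maximum in \eqref{eq:J} is attained at $X=0$. The nonnegative function $j-\log(Z_+Z_-)(0,\cdot)$ vanishes at this time, so its derivative does as well. We write $P=P_r$ and test \eqref{eq:W} with its periodization. Because $\partial_tP=\Lambda P$, we obtain, in the notation \eqref{eq:mu},
\begin{equation}\label{eq:j:prime}
j'=-\DD+\sum_\pm\int u\cdot\nabla\log P\,d\mu_\pm+K\la f,\psi_+^2-\psi_-^2\ra,
\end{equation}
where
\[
\DD=\sum_\pm\int D_\pm\,d\mu_\pm,\qquad\psi_\pm(x)=\Big(\sum_{n\in\ZZ^2}(w_\pm P)(x+2\pi n)\Big)^{1/2}.
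\]
We estimate the three terms in turn.

{\em The dissipation.} We claim that
\begin{equation}\label{eq:D:lower}
\DD\ge\frac1{32r}\qquad\mbox{if }J\ge4 .
\end{equation}
By the Cauchy-Schwarz inequality $r|x-y|\le\rho(x)\rho(y)$, and so $(2\pi)^{-1}|x-y|^{-3}\ge r^2\rho(x)^{-3}P(y)$. For $w=w_\pm$ we have $\int wP=1$, and therefore $\int P\log w\le0$. It follows that
\[
w(x)D_\pm(x)\ge\frac{r^2}{\rho(x)^3}\int\Big(w(y)-w(x)-w(x)\log\frac{w(y)}{w(x)}\Big)P(y)\,dy\ge\frac{r^2}{\rho(x)^3}\,h(w(x)),
\]
where $h(a)=1-a+a\log a\ge0$. Now $w_+w_-=1/J\le1/4$ at every point, so at every point one of $w_\pm$ is at most $1/2$. On $(0,1/2]$ we have $h\ge h(1/2)>1/8$. Since $\int r^2\rho^{-3}P\,dx=1/(4r)$, this proves \eqref{eq:D:lower}.

{\em The advection.} The gradient of $\log(Z_+Z_-)$ vanishes at $X=0$, which means that $\sum_\pm\int\nabla\log P\,d\mu_\pm=0$. We may therefore subtract any constant vector from $u$ in \eqref{eq:j:prime}. By Lemma~\ref{lem:local} there is a set of positive measure of points $x_0\in B_{c_1r}$ at which $\min\{D_+,D_-\}\le4\DD$. We choose one for which \eqref{eq:velocity} is valid and subtract $u(x_0)$. Since $|x-x_0|\le(1+c_1)\rho(x)$ and $\rho\ge r$,
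\begin{equation}\label{eq:advection}
\Big|\sum_\pm\int u\cdot\nabla\log P\,d\mu_\pm\Big|\le3\sum_\pm\int\frac{|u(x)-u(x_0)|}{\rho(x)}\,d\mu_\pm(x)\le\frac CK\Big(\DD+\frac1r\Big).
\end{equation}

{\em The force.} We have $\|\psi_\pm\|_{L^2}=1$. By \eqref{eq:Dirichlet} and the triangle inequality in $\ell^2(\ZZ^2)$, with $w=w_\pm$ and integrals over $\RR^2\times\RR^2$,
\begin{align*}
\|\psi_\pm\|_{H^{1/2}}^2&\le\frac1{4\pi}\iint\frac{\big(\sqrt{wP}(x)-\sqrt{wP}(y)\big)^2}{|x-y|^3}\\
&\le\frac1{2\pi}\iint P(x)\frac{\big(\sqrt w(x)-\sqrt w(y)\big)^2}{|x-y|^3}+\frac1{2\pi}\iint w(y)\frac{\big(\sqrt P(x)-\sqrt P(y)\big)^2}{|x-y|^3}.
\end{align*}
The first term is at most $\int D_\pm d\mu_\pm$, because $(e^{s/2}-1)^2\le\Phi(s)$. In the second we integrate in $x$ first. On $|x-y|\le\rho(y)/2$ we have $|\nabla\sqrt P|\le C\sqrt{P(y)}/\rho(y)$, and this region contributes at most $CP(y)/\rho(y)$. On the complement we bound the square by $P(x)+P(y)$, which contributes at most $C\rho(y)^{-3}+CP(y)/\rho(y)$. Both amounts are bounded by $CP(y)/r$. Hence $\|\psi_\pm\|_{H^{1/2}}^2\le\int D_\pm d\mu_\pm+C/r$, and \eqref{eq:form} with $\eps_0=K^{-2}$ gives
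\begin{equation}\label{eq:force}
K|\la f,\psi_+^2-\psi_-^2\ra|\le\frac CK\Big(\DD+\frac1r\Big)+2KG .
\end{equation}

Suppose that $J\ge4$. Then $\DD+1/r\le33\DD$ by \eqref{eq:D:lower}. If $K$ exceeds a universal constant, \eqref{eq:j:prime}--\eqref{eq:force} and $r\le r_0$ give
\[
j'\le-\frac12\DD+2KG\le-\frac1{64r}+\frac1{128r}=-\frac1{128(T-t)} .
\]
This holds almost everywhere on $\{j\ge\log4\}$. Consequently, if $j(t)>\log4$, then $j>\log4$ on all of $[s,t]$, and \eqref{eq:mono} follows by integration.
\end{proof}

\begin{theorem}[\bf Small oscillations]\label{thm:osc}
Let $\theta$ be a weak solution on $[0,\infty)$. For $t>0$ we have
\begin{equation}\label{eq:osc:t}
J(r,\theta(t))\le4\qquad\mbox{if }\ 0<r\le\min\{t,1\}^{C}\exp\Big(-C_K\big(1+G+t^{-1}\|\theta_0\|_{L^2}\big)\Big).
\end{equation}
In particular, there is a length $\ell_f=\exp(-C_K(1+G))$ such that
\begin{equation}\label{eq:osc:absorbing}
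\sup_{0<r\le\ell_f}J(r,\theta(t))\le4\quad\mbox{and}\quad\|\theta(t)\|_{L^2}\le1+\|f\|_{H^{-1/2}}\qquad\mbox{for }t\ge1+\|\theta_0\|_{L^2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $\tau=\frac12\min\{t,r_0\}$ and $r\le\tau$. We apply Theorem~\ref{thm:mono} with $s=t-\tau$ and $T=t+r$. The periodization of $P_{r+\tau}$ is bounded by $C\tau^{-2}$, so that
\[
J(r,\theta(t))\le\max\Big\{4,\ C(r/\tau)^{1/128}\tau^{-4}\big\|e^{K|\theta(t-\tau)|}\big\|_{L^1}^2\Big\}.
\]
Now \eqref{eq:osc:t} follows from \eqref{eq:exp}, and \eqref{eq:osc:absorbing} from \eqref{eq:osc:t} and \eqref{eq:L2}.
\end{proof}

The bound $J\le4$ is used only through its consequence
\begin{equation}\label{eq:mean:osc}
\int_{\RR^2}|\theta(x)-(P_r*\theta)(X)|\,P_r(x-X)\,dx\le\frac2K\qquad\mbox{for all }X .
\end{equation}
To see this, let $a=(P_r*\theta)(X)$. The two averages of $e^{\pm K(\theta-a)}$ are at least $1$ by Jensen's inequality, and their product is at most $4$. Their sum is thus at most $5$, and Jensen's inequality bounds the left side of \eqref{eq:mean:osc} by $K^{-1}\log5$.

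The next estimate is a version of the uniqueness argument of Marchand~\cite{Mar08} in which smallness is required only at small scales.

\begin{proposition}[\bf Differences in $H^{-1/2}$]\label{prop:difference}
Let $\theta,\tilde\theta$ be weak solutions on an interval $I$, and let $0<\ell\le1$. Assume that $J(r,\theta(t))\le4$ for all $r\le\ell$ and $t\in I$. Then $\xi=\theta-\tilde\theta$ satisfies
\begin{equation}\label{eq:difference}
\frac d{dt}\|\xi\|_{H^{-1/2}}^2+\|\xi\|_{L^2}^2\le C\ell^{-2}\|\theta\|_{L^2}\|\xi\|_{H^{-1/2}}^2 .
\end{equation}
\end{proposition}

\begin{proof}
The difference solves
\begin{equation}\label{eq:xi}
\partial_t\xi+\Lambda\xi+\nabla\cdot\big(\xi u+\tilde\theta\,\RSZ^\perp\xi\big)=0 .
\end{equation}
Locally in time the flux lies in $L^2_tL^{4/3}_x\subset L^2_tH^{-1/2}_x$, and $\Lambda^{-1}\xi\in L^2_tH^{3/2}_x$. We may therefore test with $\Lambda^{-1}\xi$. Since $\RSZ^\perp\xi\cdot\RSZ\xi=0$ and the Riesz transforms are skew-adjoint,
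\begin{equation}\label{eq:commutator}
\frac d{dt}\|\xi\|_{H^{-1/2}}^2+2\|\xi\|_{L^2}^2=2\int_{\TT^2}\xi\,u\cdot\RSZ\xi\,dx=\sum_{i=1}^2\la[u_i,\RSZ_i]\xi,\xi\ra .
\end{equation}
We split $\theta=\theta^\flat+\theta^\sharp$ with $\theta^\flat=P_\ell*\theta$, and $u=u^\flat+u^\sharp$ accordingly. By \eqref{eq:mean:osc} we have $|\nabla\theta^\flat|\le C/(K\ell)$. Using \eqref{eq:mean:osc} again, the mean oscillation of $\theta^\sharp$ is at most $C/K$ on balls of radius at most $\ell$. Moreover, the average of $|\theta^\sharp|$ is at most $C/K$ on balls of radius $\ell$, and hence on all larger balls. Thus $\|\theta^\sharp\|_{BMO}\le C/K$. The Riesz transforms are bounded on $BMO$, and $\|[b,\RSZ_i]\|_{L^2\to L^2}\le C\|b\|_{BMO}$ by the periodic form of the theorem of Coifman, Rochberg and Weiss~\cite{CRW76}. So $u^\sharp$ contributes at most $CK^{-1}\|\xi\|_{L^2}^2$ to \eqref{eq:commutator}, and this is at most $\|\xi\|_{L^2}^2$ if $K$ is large.

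For $u^\flat$ we use Fourier series. Since $\big|k/|k|-l/|l|\big|\le2|k-l||k|^{-1/2}|l|^{-1/2}$, its contribution is at most
\[
C\Big(\sum_k|k|e^{-\ell|k|}|\hat\theta_k|\Big)\|\xi\|_{H^{-1/2}}^2\le C\ell^{-2}\|\theta\|_{L^2}\|\xi\|_{H^{-1/2}}^2 .\qedhere
\]
\end{proof}

Let $\XX$ be the set of mean-zero functions $\theta_0$ such that $e^{2K|\theta_0|}\in L^1$ and $J(r,\theta_0)\le4$ for all sufficiently small $r$. We collect what has been proved.

\begin{theorem}[\bf Global well-posedness]\label{thm:wellposed}
The set $\XX$ is convex and contains all mean-zero functions in $VMO$, in particular those in $H^1$. Every weak solution on $[0,\infty)$ takes values in $\XX$ for $t>0$. Each $\theta_0\in\XX$ is the datum of exactly one weak solution, and for fixed $t$ the map $\theta_0\mapsto\theta(t)$ is continuous on $\XX$ in the $H^{-1/2}$ metric.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:wellposed}]
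By H\"older's inequality $\log J(r,\cdot)$ is convex, so $\XX$ is convex. A function $\theta_0\in VMO$ can be written as $g_1+g_2$, with $g_1$ continuous and $g_2$ as small as we like in $BMO$. Then $J(r,2g_1)\to1$ as $r\to0$. The John-Nirenberg inequality, summed over dyadic annuli, gives $J(r,2g_2)\le4$ for all $r$. As $J(r,\theta_0)^2\le J(r,2g_1)J(r,2g_2)$, we get $\theta_0\in\XX$. The second assertion follows from \eqref{eq:exp} and \eqref{eq:osc:t}.

Let $\theta$ be a weak solution with $\theta_0\in\XX$, and choose $r_1\le r_0$ such that $J(r,\theta_0)\le4$ for $r\le r_1$. Theorem~\ref{thm:mono} gives $J(r,\theta(t))\le4$ for $r,t\le r_1/2$. Together with \eqref{eq:osc:t}, this provides an $\ell>0$ for which Proposition~\ref{prop:difference} applies on $[0,\infty)$. Uniqueness and continuity follow from Gr\"onwall's inequality.
\end{proof}

\section{Existence of a global attractor}\label{sec:attractor}

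For $B\subset L^2$ let $S(t)B$ be the set of values at time $t$ of all weak solutions which start in $B$. We define
\[
\AA=\AA_f=\{\theta(0)\colon\theta\mbox{ is a weak solution on }\RR\mbox{ which is bounded in }L^2\}.
\]

\begin{theorem}[\bf Global attractor]\label{thm:attractor}
Let $f\in H^{-1/2}$. Then $\AA$ is nonempty and compact in $L^2$, $S(t)\AA=\AA$ for $t\ge0$, and every bounded set $B\subset L^2$ satisfies
\begin{equation}\label{eq:attraction}
\lim_{t\to\infty}\ \sup_{\theta\in S(t)B}{\rm dist}_{L^2}(\theta,\AA)=0 .
\end{equation}
If $f$ is admissible, then $\AA$ is a connected subset of $\XX$. If in addition $f\in H^{s-1}$ with $1/2\le s<3$, then $\AA$ is compact in $H^s$, and \eqref{eq:attraction} holds for the distance in $H^s$.
\end{theorem}

The first part is an application of the energy method of Ball~\cite{Bal97}, as in \cite{CD18a}. The last part rests on the following result.

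\begin{theorem}[\bf Compact absorbing set]\label{thm:absorbing}
Let $f\in H^{s-1}$ be admissible, with $1/2\le s<3$. There is a compact set $\BB\subset H^s$ such that every weak solution satisfies $\theta(t)\in\BB$ for $t\ge2+\|\theta_0\|_{L^2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:absorbing}]
We shift time so that the bounds in \eqref{eq:osc:absorbing} hold for $t\ge0$, and put $M=1+\|f\|_{H^{-1/2}}$. Let $\theta_j=\Delta_j\theta$, $j\ge0$, be smooth Littlewood-Paley pieces with frequencies in $2^{j-1}\le|k|\le2^{j+1}$, and let $y_j=\|\theta_j\|_{L^2}\le M$. The kernel of $\Delta_j$ has zero integral and is bounded by $CP_{2^{-j}}$. So \eqref{eq:mean:osc} gives $\|\theta_j\|_{L^\infty}\le C/K$ when $2^{-j}\le\ell_f$. For the remaining $j$ we have $\|\theta_j\|_{L^\infty}\le C2^jM$. Hence there is $j_1\ge5$, depending only on $f$, such that
\begin{equation}\label{eq:LP:small}
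\sum_{k\le j+5}2^k\|\theta_k\|_{L^\infty}\le\frac CK2^j\qquad\mbox{for }j\ge j_1 .
\end{equation}
We claim that
\begin{equation}\label{eq:yj}
y_j'+2^{j-1}y_j\le\|\Delta_jf\|_{L^2}+\frac{c_2}K2^j\sum_{k\ge j-5}2^{j-k}y_k\qquad\mbox{for }j\ge j_1 .
\end{equation}

To prove this we estimate $\sum_{k,l}\la\Delta_j(\RSZ^\perp\theta_k\cdot\nabla\theta_l),\theta_j\ra$. Consider first $k,l\le j+5$, and set $a=\sum_{k<j-5}\theta_k$ and $b=\sum_{|k-j|\le5}\theta_k$. The term $\RSZ^\perp a\cdot\nabla a$ is annihilated by $\Delta_j$. Since $\RSZ^\perp a$ is divergence-free and $\Delta_jb=\theta_j$, the term $\RSZ^\perp a\cdot\nabla b$ enters only through $[\Delta_j,\RSZ^\perp a]\cdot\nabla b$, whose $L^2$ norm is at most $C\|\nabla\RSZ^\perp a\|_{L^\infty}\|b\|_{L^2}$. The remaining term $\RSZ^\perp b\cdot\nabla(a+b)$ has $L^2$ norm at most $\|\nabla(a+b)\|_{L^\infty}\|b\|_{L^2}$. By \eqref{eq:LP:small} both are bounded by $CK^{-1}2^j\|b\|_{L^2}$.

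If $\max\{k,l\}>j+5$, only pairs with $|k-l|\le2$ contribute, and we symmetrize in $k$ and $l$. Let $p$ be the frequency of $\theta_k$ and $m$ the output frequency. Up to sign, the symbol of $\RSZ^\perp\theta_k\cdot\nabla\theta_l+\RSZ^\perp\theta_l\cdot\nabla\theta_k$ is
\[
(p^\perp\cdot m)\big(|p|^{-1}-|m-p|^{-1}\big).
\]
On the relevant annuli this is $2^{2j-k}$ times a function of $(2^{-k}p,2^{-j}m)$ whose derivatives are bounded uniformly in $j$ and $k$. We cut off this function smoothly and expand it in a Fourier series. This writes the term as an absolutely convergent sum of products of translates of $\theta_k$ and $\theta_l$. Its image under $\Delta_j$ thus has $L^2$ norm at most $C2^{2j-k}\|\theta_l\|_{L^\infty}y_k$, and \eqref{eq:yj} follows.

We now compare $y_j$ with an explicit supersolution. Let
\[
g_j=2^{-j}\|\Delta_jf\|_{L^2},\qquad e_j=\sum_{k\ge0}8^{-(j-k)_+}g_k,\qquad h_j(t)=\Big(1+\frac{2^j\min\{t,1\}}{24}\Big)^{-3},
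\]
and $\bar y_j=8e_j+Mh_j/h_{j_1}(1)$. Then $y_j\le\bar y_j$ if $t=0$ or $j\le j_1$. Moreover,
\[
\bar y_j\le\bar y_{j-1}\le8\bar y_j,\qquad\bar y_j\ge8g_j,\qquad\bar y_j'\ge-2^{j-3}\bar y_j .
\]
In particular $\sum_{k\ge j-5}2^{j-k}\bar y_k\le2^{21}\bar y_j$. If $K\ge2^{24}c_2$, it follows that $\bar y$ satisfies \eqref{eq:yj} with the inequality reversed. We subtract and integrate, and find that the finite number $z=\sup_{j,t}(y_j-\bar y_j)_+$ obeys $z\le2^7c_2K^{-1}z$. Hence $z=0$, and for $t\ge1$ the solution lies in
\[
\BB=\{\theta\colon\|\Delta_j\theta\|_{L^2}\le\bar y_j(1)\mbox{ for all }j\}.
\]
Since $0<s<3$ and $f\in H^{s-1}$, Young's inequality gives $\sum_j4^{js}\bar y_j(1)^2<\infty$. Therefore $\BB$ is compact in $H^s$.
\end{proof}

\begin{remark}[\bf Data in $H^1$]
Let $f\in L^2$ and $\theta_0\in H^1$. By the proof of Theorem~\ref{thm:wellposed}, the bound $J\le4$ holds below a fixed scale for all $t\ge0$. We may then start the above comparison at the initial time, with $g_j+\|\Delta_j\theta_0\|_{L^2}$ in place of $g_j$ and $h_j(1)$ in place of $h_j(t)$. The solution stays in a compact subset of $H^1$, and hence belongs to $C([0,\infty);H^1)$.
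\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
Let $\theta^n$ be weak solutions on $[-t_n,\infty)$, with $t_n\to\infty$ and $\theta^n(-t_n)$ bounded in $L^2$. We show that a subsequence of $\theta^n(0)$ converges in $L^2$ to a point of $\AA$. By \eqref{eq:energy}, \eqref{eq:L2} and the equation, $\theta^n$ is bounded in $L^\infty_tL^2_x\cap L^2_{t,loc}H^{1/2}_x$, and $\partial_t\theta^n$ is bounded in $L^\infty_tH^{-3}_x$. By the Aubin-Lions and Arzel\`a-Ascoli theorems, a subsequence converges to a bounded weak solution $\theta$ on $\RR$. The convergence holds weakly in $L^2_{t,loc}H^{1/2}_x$, weakly in $L^2$ at every time, and strongly in $L^2$ at almost every time. Choose a time $t'<0$ of strong convergence. Applying \eqref{eq:energy} to $\theta^n$ and to $\theta$, we get
\[
\limsup_{n\to\infty}\|\theta^n(0)\|_{L^2}^2\le\|\theta(t')\|_{L^2}^2+2\int_{t'}^0\big(\la f,\theta\ra-\|\theta\|_{H^{1/2}}^2\big)dt=\|\theta(0)\|_{L^2}^2 .
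\]
Hence $\theta^n(0)\to\theta(0)\in\AA$ strongly. This shows that $\AA$ is nonempty and compact, and that \eqref{eq:attraction} holds. Invariance holds because weak solutions can be translated in time and concatenated.

Let $f$ be admissible. By Theorem~\ref{thm:wellposed}, $\AA$ and its convex hull $B$ lie in $\XX$. The sets $S(t)B$ are connected in $H^{-1/2}$, contain $\AA$, and converge to $\AA$. Thus $\AA$ is connected in $H^{-1/2}$, and by compactness in $L^2$. Finally $\AA\subset\BB$, and the topologies of $L^2$ and $H^s$ agree on the compact set $\BB$. This gives the last assertion.
\end{proof}

For $f\in L^\infty\cap H^1$ the set $\AA$ is the attractor of \cite{CTV15}. Indeed, the latter is bounded and invariant, so it lies in $\AA$ by \eqref{eq:attraction}. Conversely, it contains every invariant set which is bounded in $H^2$, by \cite[Theorem~5.1]{CTV15}.

\section{Finite dimensionality of the attractor}\label{sec:finite}

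The fractal dimension of $\AA$ in $H^\sigma$ is
\[
\dim_f(\AA;H^\sigma)=\limsup_{\delta\to0}\frac{\log n(\delta)}{\log(1/\delta)},
\]
where $n(\delta)$ is the least number of sets of $H^\sigma$ diameter at most $\delta$ which cover $\AA$. We bound it directly from the estimate for differences, without linearizing the flow.

Let $f$ be admissible with constant $G$. By \eqref{eq:f:G} and Proposition~\ref{prop:difference}, there is a number $L$ with
\begin{equation}\label{eq:L}
2+\|f\|_{H^{-1/2}}\le L\le\exp\big(C_K(1+G)\big)
\end{equation}
such that the difference $\xi$ of two weak solutions which obey the bounds in \eqref{eq:osc:absorbing} satisfies
\begin{equation}\label{eq:diff:L}
\frac d{dt}\|\xi\|_{H^{-1/2}}^2+\|\xi\|_{L^2}^2\le L\|\xi\|_{H^{-1/2}}^2 .
\end{equation}
On $\AA$ this holds at all times. We set $N=2L$. Since $\|\xi\|_{L^2}^2\ge N\|(1-Q_N)\xi\|_{H^{-1/2}}^2$, we get
\begin{equation}\label{eq:diff:N}
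\frac d{dt}\|\xi\|_{H^{-1/2}}^2+L\|\xi\|_{H^{-1/2}}^2\le2L\|Q_N\xi\|_{H^{-1/2}}^2 .
\end{equation}
Gr\"onwall's inequality and Theorem~\ref{thm:absorbing} with $s=1/2$ give a first consequence.

\begin{corollary}[\bf Determining modes]\label{cor:modes}
Let $f$ be admissible with constant $G$. There is $N\le\exp(C_K(1+G))$ such that any two weak solutions with $Q_N(\theta-\tilde\theta)(t)\to0$ as $t\to\infty$ satisfy $\|\theta(t)-\tilde\theta(t)\|_{L^2}\to0$.
\end{corollary}

\begin{theorem}[\bf Finite dimensionality]\label{thm:finite}
Let $f$ be admissible with constant $G$. Then
\begin{equation}\label{eq:dim}
\dim_f(\AA;L^2)\le\exp\big(C_K(1+G)\big),
\end{equation}
where $C_K$ is a universal constant. If moreover $f\in H^{s-1}$ with $1/2\le s<3$, then
\begin{equation}\label{eq:dim:sigma}
\dim_f(\AA;H^\sigma)\le\frac{s+1/2}{s-\sigma}\exp\big(C_K(1+G)\big)\qquad\mbox{for }-\frac12\le\sigma<s .
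\end{equation}
\end{theorem}

By Remark~\ref{rem:examples} the theorem applies to every $f\in L^2$. For $f\in L^\infty\cap H^1$ we may take $s=2$, $\sigma=1$ and $G=\|f\|_{L^\infty}$, and \eqref{eq:dim:sigma} then bounds the same quantity as \cite{CTV15}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In this proof $\|\cdot\|$ is the norm of $H^{-1/2}$. Let $\tau=6/L$, and let $\xi$ be the difference of two trajectories on $\AA$. From \eqref{eq:diff:L} and \eqref{eq:diff:N} we obtain
\begin{align}
&\sup_{[0,\tau]}\|\xi\|^2+\int_0^\tau\|\xi\|_{L^2}^2\,dt\le C\|\xi(0)\|^2,\label{eq:lip}\\
&\|\xi(\tau)\|\le e^{-3}\|\xi(0)\|+\sqrt2\,\sup_{[0,\tau]}\|Q_N\xi\| .\label{eq:squeeze:0}
\end{align}
The flux in \eqref{eq:xi} has $L^1$ norm at most $2L\|\xi\|_{L^2}$, so $\|\partial_tQ_N\xi\|\le CL^3\|\xi\|_{L^2}$. By \eqref{eq:lip},
\[
\|Q_N\xi(t)-Q_N\xi(t')\|\le CL^3|t-t'|^{1/2}\|\xi(0)\|\qquad\mbox{for }t,t'\in[0,\tau].
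\]
We choose times $t_1,\dots,t_m$ in $[0,\tau]$ with spacing at most $cL^{-6}$, where $c$ is small and $m\le CL^5$. Then \eqref{eq:squeeze:0} becomes
\begin{equation}\label{eq:squeeze}
\|\xi(\tau)\|\le\frac14\|\xi(0)\|+2\max_i\|Q_N\xi(t_i)\| .
\end{equation}

The map $\Psi\colon\theta_0\mapsto(Q_NS(t_i)\theta_0)_{i=1}^m$ sends $\AA$ into a space of dimension $n\le CmN^2\le CL^7$, which we equip with the norm $\max_i\|\cdot\|$. By \eqref{eq:lip} its Lipschitz constant is universal. Let $E\subset\AA$ have diameter at most $\delta$. Then $\Psi(E)$ lies in a ball of radius $C\delta$, and by comparison of volumes it is covered by $C^n$ sets of diameter at most $\delta/8$. By \eqref{eq:squeeze}, $S(\tau)E$ is covered by $C^n$ subsets of $\AA$ of diameter at most $\delta/2$. We iterate, using $S(\tau)\AA=\AA$, and cover $\AA$ by $C^{nk}$ sets of diameter at most $2^{-k}{\rm diam}\,\AA$. Therefore
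\[
\dim_f(\AA;H^{-1/2})\le CL^7 .
\]
Finally, $\AA$ is bounded in $H^s$. By interpolation, the identity map of $\AA$ from $H^{-1/2}$ to $H^\sigma$ is H\"older continuous with exponent $(s-\sigma)/(s+1/2)$. With \eqref{eq:L} this proves \eqref{eq:dim:sigma}, and \eqref{eq:dim} is the case $s=1/2$, $\sigma=0$.
\end{proof}

\section{An infinite dimensional attractor}\label{sec:infinite}

By Remark~\ref{rem:examples}, Theorem~\ref{thm:finite} covers all forces bounded by a small multiple of $1/|x|$. In this section we show that the multiple cannot be large. In particular, the number $\eps_0$ in \eqref{eq:form} cannot be replaced by an arbitrary constant.

\begin{theorem}[\bf Infinite dimensionality]\label{thm:infinite}
There is a mean-zero function $f$, smooth on $\TT^2\setminus\{0\}$ and satisfying
\[
|f(x)|\le\frac C{|x|}\qquad\mbox{for }x\in[-\pi,\pi]^2,
\]
whose attractor $\AA_f$ has infinite Hausdorff dimension in $H^\sigma$ for every $\sigma\le0$.
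\end{theorem}

Such a force belongs to $L^{2,\infty}\subset L^{4/3}\subset H^{-1/2}$, so its attractor is compact by Theorem~\ref{thm:attractor}. Write $\NN(\phi,\xi)=\RSZ^\perp\phi\cdot\nabla\xi$. A smooth mean-zero function $\vartheta$ is a steady state for the force
\[
F[\vartheta]=\Lambda\vartheta+\NN(\vartheta,\vartheta),
\]
and the linearization about it is
\[
A_\vartheta\xi=-\Lambda\xi-\NN(\vartheta,\xi)-\NN(\xi,\vartheta).
\]
This is an elliptic operator of order one on mean-zero functions. Its form is bounded on $H^{1/2}$, and $-\re\la A_\vartheta\xi,\xi\ra\ge\|\xi\|_{H^{1/2}}^2-\|\nabla\vartheta\|_{L^\infty}\|\xi\|_{L^2}^2$. Hence it has compact resolvent and generates an analytic semigroup on $L^2$. We call $\vartheta$ {\em hyperbolic} if $A_\vartheta$ has no eigenvalue on the imaginary axis. We denote by $n(\vartheta)$ the number of distinct eigenvalues with positive real part, and by $\Pi_\vartheta$ the associated real spectral projection. It has finite rank, at least $n(\vartheta)$, and by elliptic regularity it is bounded on every $H^\sigma$.

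The proof of Theorem~\ref{thm:infinite}, at the end of the section, has three ingredients. The first says that unstable directions leave a trace on the attractor which persists under rough perturbations of the force.

\begin{proposition}[\bf Persistence of unstable directions]\label{prop:persistence}
Let $\vartheta$ be smooth and hyperbolic. There is $\delta>0$ such that, whenever $\|f-F[\vartheta]\|_{H^{-1/2}}\le\delta$, the set $\Pi_\vartheta(\AA_f-\vartheta)$ contains a neighborhood of the origin in the range of $\Pi_\vartheta$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:persistence}]
Write $A=A_\vartheta$, $\Pi=\Pi_\vartheta$ and $g=f-F[\vartheta]$, and let $E$ be the range of $\Pi$. Constants may depend on $\vartheta$. Let $0\le\chi\le1$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $m\ge1$, $\lambda\in[0,1]$, $q\in E$ and a small $\varrho>0$, we solve on $[-m,0]$
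\begin{equation}\label{eq:shoot}
\partial_tw=Aw+\lambda Q_m\Big(g-\chi\big(\|w\|_{L^2}/\varrho\big)\NN(Q_mw,Q_mw)\Big),\qquad w(-m)=q .
\end{equation}
The nonlinearity is globally Lipschitz on $L^2$, so $w$ exists and depends continuously on $(q,\lambda)$. The nonlinear term is orthogonal to $w$, and its $H^{-3}$ norm is at most $C\varrho\|w\|_{L^2}$.

By hyperbolicity, $e^{tA}(1-\Pi)$ and $e^{-tA}\Pi$ decay exponentially on $L^2$ as $t\to\infty$. They do so on $H^{-3}$ too, because $A^{-3}\colon H^{-3}\to L^2$ is an isomorphism which commutes with them. We apply Duhamel's formula to $(1-\Pi)w$ forward from time $-m$, and to $\Pi w$ backward from time $0$. This gives
\[
\sup_{[-m,0]}\|w\|_{H^{-3}}\le C\Big(\|\Pi w(0)\|_{L^2}+\|g\|_{H^{-1/2}}+\varrho\sup_{[-m,0]}\|w\|_{L^2}\Big).
\]
The energy estimate and interpolation give
\begin{equation}\label{eq:shoot:energy}
\frac d{dt}\|w\|_{L^2}^2+\|w\|_{H^{1/2}}^2\le C\|w\|_{H^{-3}}^2+C\|g\|_{H^{-1/2}}^2 .
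\end{equation}
All norms on $E$ are equivalent, so \eqref{eq:shoot:energy} implies $\sup\|w\|_{L^2}\le C\sup\|w\|_{H^{-3}}+C\|g\|_{H^{-1/2}}$. We fix $\varrho$ small and conclude that
\begin{equation}\label{eq:shoot:bound}
\sup_{[-m,0]}\|w\|_{L^2}\le c_3\big(\|\Pi w(0)\|_{L^2}+\|g\|_{H^{-1/2}}\big),
\end{equation}
with $c_3$ independent of $m$, $\lambda$ and $q$.

Let $\delta=\varrho/(2c_3)$, and let $p\in E$ with $\|p\|_{L^2}\le\delta$. By \eqref{eq:shoot:bound}, the solutions $q$ of $\Pi w(0)=p$ are bounded uniformly in $\lambda$. For $\lambda=0$ the map $q\mapsto\Pi w(0)$ is the linear isomorphism $e^{mA}$ of $E$. By homotopy invariance of the Brouwer degree, \eqref{eq:shoot} with $\lambda=1$ has a solution $w_m$ such that $\Pi w_m(0)=p$. By \eqref{eq:shoot:bound} we have $\|w_m\|_{L^2}\le\varrho$, so the cutoff equals $1$ along $w_m$. Using \eqref{eq:shoot:energy}, we let $m\to\infty$ along a subsequence as in the proof of Theorem~\ref{thm:attractor}. The limit $\theta=\vartheta+w$ is a bounded weak solution on $(-\infty,0]$ with force $f$, and $\Pi w(0)=p$. We continue it to positive times and conclude that $\theta(0)\in\AA_f$.
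\end{proof}

The other two ingredients are spectral, and are proved in Appendix~\ref{app:spectral}. For $\Theta\in C_c^\infty(B_1)$ and $0<r\le1$, let $\Theta_r$ be the periodization of $\Theta(x/r)$ with its mean subtracted.

\begin{proposition}[\bf Inserting an unstable vortex]\label{prop:insert}
There is a radial $\Theta\in C_c^\infty(B_1)$ with the following property. If $\vartheta$ is smooth, has zero mean and satisfies $\vartheta(-x)=\vartheta(x)$, then $n(\vartheta+\Theta_r)\ge n(\vartheta)+1$ for all sufficiently small $r$.
\end{proposition}

\begin{lemma}[\bf Generic hyperbolicity]\label{lem:hyperbolic}
If $\vartheta$ is smooth and has zero mean, then $a\vartheta$ is hyperbolic for all but finitely many $a\in[0,1]$. Moreover $n(a\vartheta)\ge n(\vartheta)$ for $a$ close to $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
On $(-2\pi,2\pi)^2$ the periodic Riesz kernel differs from the Euclidean one by a smooth function. Hence, for $x\in[-\pi,\pi]^2$ and $k\ge0$,
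\begin{align*}
|\nabla^k\RSZ^\perp\Theta_r(x)|&\le C_k\min\{r^{-k},r^2|x|^{-2-k}\},\\
|\nabla^k\Lambda\Theta_r(x)|+|\nabla^{k+1}\Theta_r(x)|&\le C_k\min\{r^{-1-k},r^2|x|^{-3-k}\}.
\end{align*}
Since $\RSZ^\perp\Theta_r$ is odd, we also have $|\RSZ^\perp\Theta_r(x)|\le C|x|/r$. Consider a finite sum $\vartheta=\sum_jb_j\Theta_{r_j}$ with $|b_j|\le1$ and $r_{j+1}\le r_j/2$. Summing geometric series, we find $|\nabla^k\RSZ^\perp\vartheta|\le C_k|x|^{-k}$ and
\begin{equation}\label{eq:F:bound}
|\nabla^kF[\vartheta](x)|\le C_k|x|^{-1-k},
\end{equation}
with constants independent of the number of terms. Moreover $F[\vartheta+\Theta_r]\to F[\vartheta]$ pointwise away from the origin as $r\to0$. By \eqref{eq:F:bound} and dominated convergence, this convergence holds in $L^{4/3}$, and hence in $H^{-1/2}$.

We construct such sums $\vartheta_j$ with $n(\vartheta_j)\ge j$, together with nested closed balls ${\mathcal U}_j\subset H^{-1/2}$ centered at $F[\vartheta_j]$. Start with $\vartheta_0=0$, $r_0=1$ and the unit ball. Given $\vartheta_{j-1}$, use Proposition~\ref{prop:insert} to choose $r_j\le r_{j-1}/2$ so small that $n(\vartheta_{j-1}+\Theta_{r_j})\ge j$ and $F[\vartheta_{j-1}+\Theta_{r_j}]$ is interior to ${\mathcal U}_{j-1}$. By Lemma~\ref{lem:hyperbolic} there is $a_j\le1$ such that $\vartheta_j=a_j(\vartheta_{j-1}+\Theta_{r_j})$ retains these two properties and is hyperbolic. Choose ${\mathcal U}_j\subset{\mathcal U}_{j-1}$ with radius smaller than $2^{-j}$ and than the number $\delta$ given by Proposition~\ref{prop:persistence} for $\vartheta_j$.

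The forces $F[\vartheta_j]$ converge in $H^{-1/2}$ to some $f\in\bigcap_j{\mathcal U}_j$, which is a function obeying the bounds \eqref{eq:F:bound}. For every $j$, the bounded linear map $\Pi_{\vartheta_j}$ sends $\AA_f$ onto a set which contains a ball of dimension at least $j$. Lipschitz maps do not increase Hausdorff dimension, so the dimension of $\AA_f$ is infinite.
\end{proof}

\appendix

\section{Renormalization of weak solutions}\label{app:renorm}

\begin{proof}[Proof of Proposition~\ref{prop:renorm}]
Let $\eta_\eps$ be a standard mollifier supported in $B_\eps$. Write $v_\eps=\eta_\eps*v$ and $\delta_zv=v(\cdot-z)-v$. The function $v_\eps$ is smooth in space and locally Lipschitz in time. Since $\nabla\cdot u=0$, it solves
\[
\partial_tv_\eps+u\cdot\nabla v_\eps=\eta_\eps*(f-\Lambda v)-e_\eps,\qquad e_\eps=\int\nabla\eta_\eps(z)\cdot\delta_zu\,\delta_zv\,dz .
\]
For $|z|\le\eps$ we have
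\[
\eps^{-1}\|\delta_zv\|_{L^2}^2\le C\sum_k\min\{\eps|k|^2,\eps^{-1}\}|\hat v_k|^2 .
\]
The right side is bounded by $C\|v\|_{H^{1/2}}^2$ and tends to zero with $\eps$ whenever $v\in H^{1/2}$. The same is true for $u$. By the Cauchy-Schwarz inequality and dominated convergence, $e_\eps\to0$ in $L^1(\TT^2\times(s,t))$.

We multiply the equation by the bounded function $\beta'(v_\eps)\phi$ and integrate. As $\eps\to0$, we have $\beta(v_\eps)\to\beta(v)$ in $L^2$ at every time, $\beta'(v_\eps)\phi\to\beta'(v)\phi$ weakly in $L^2_tH^{1/2}_x$, and $\eta_\eps*(f-\Lambda v)\to f-\Lambda v$ strongly in $L^2_tH^{-1/2}_x$. This proves \eqref{eq:renorm}. For \eqref{eq:energy}, take $\phi=1$, $\beta(0)=0$ and $\beta'(z)=\max\{-n,\min\{z,n\}\}$, and let $n\to\infty$.
\end{proof}

\section{Technical details about the unstable steady states}\label{app:spectral}

For $\Theta\in C_c^\infty(\RR^2)$, $U=\RSZ^\perp\Theta$ and $\nu\ge0$, we consider on $L^2(\RR^2)$ the operator
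\[
\LL_\nu\eta=-\nu\Lambda\eta-U\cdot\nabla\eta-M\eta,\qquad M\eta=\nabla\Theta\cdot\RSZ^\perp\eta .
\]
Its domain consists of all $\eta\in L^2$ (if $\nu=0$) or $\eta\in H^{1/2}$ (if $\nu>0$) with $\LL_\nu\eta\in L^2$. We rely on the linear instability theorem of Castro, Faraco, Mengual and Solera, which underlies \cite[Theorem~1.2]{CFMS25}. Their velocity has the opposite sign, which amounts to replacing $\Theta$ by $-\Theta$.

\begin{theorem}[\bf Unstable vortex, \cite{CFMS25}]\label{thm:CFMS}
There is a real radial function $\Theta\in C_c^\infty(\RR^2)$ for which $\LL_0$ has an eigenvalue with positive real part on $L^2(\RR^2)$.
\end{theorem}

We detect eigenvalues by the following criterion. Let $\Gamma$ be a closed disc with center $\lambda_0$ in which the spectrum of an operator $A$ consists of eigenvalues. Put
\[
m(\lambda)=\inf_{\xi\ne0}\frac{\|(\lambda-A)\xi\|_Y}{\|\xi\|_X},
\]
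where $(X,Y)=(L^2,L^2)$ on the plane and $(X,Y)=(H^{1/2},H^{-1/2})$ on the torus. If $\Gamma$ contains no eigenvalue, then $1/m$ is the norm of the resolvent, which is holomorphic on $\Gamma$. By the maximum principle,
\begin{equation}\label{eq:criterion}
m(\lambda_0)<\inf_{\partial\Gamma}m\quad\Longrightarrow\quad A\mbox{ has an eigenvalue in }\Gamma .
\end{equation}

We first add dissipation to Theorem~\ref{thm:CFMS}. The splitting of $M$ into a skew-adjoint and a compact part is from \cite{CFMS25}, and perturbations of this kind are familiar from \cite{ABC22,MS26}. We regard $\dot H^{1/2}(\RR^2)$ as a subspace of $L^4(\RR^2)$.

\begin{lemma}[\bf A dissipative unstable vortex]\label{lem:viscous}
There is a real radial $\Theta\in C_c^\infty(B_1)$ such that $\LL_1$ has an isolated eigenvalue $\mu_*$ with $\re\mu_*>0$, and $\LL_1\colon\dot H^{1/2}\to\dot H^{-1/2}$ is bounded and injective.
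\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:viscous}]
Take $\Theta$ from Theorem~\ref{thm:CFMS}, dilated so that its support lies in $B_1$, and let $\lambda_0$ be the unstable eigenvalue. The operator $M+M^*=\sum_i[\partial_i\Theta,\RSZ_i^\perp]$ is compact on $L^2$, being a sum of commutators of Riesz transforms with $C_c^\infty$ functions~\cite{Uch78}. So for each $\nu\ge0$, $\LL_\nu$ is a compact perturbation of a maximal dissipative operator, and its spectrum in $\{\re\lambda>0\}$ consists of isolated eigenvalues. Let $\Gamma$ be a closed disc in this half-plane, centered at $\lambda_0$, which contains no other eigenvalue of $\LL_0$.

We apply \eqref{eq:criterion} to $\LL_\nu$. By Friedrichs' lemma $C_c^\infty$ is a core for $\LL_0$, so $m(\lambda_0)\to0$ as $\nu\to0$. Suppose that $m$ is not bounded away from zero on $\partial\Gamma$ as $\nu\to0$. Then there are $\nu_k\to0$, points $\lambda_k\to\lambda$ on $\partial\Gamma$, and unit vectors $\eta_k$ with $(\lambda_k-\LL_{\nu_k})\eta_k\to0$. Every weak limit of $\eta_k$ lies in the kernel of $\lambda-\LL_0$, so $\eta_k\to0$ weakly. Taking the inner product with $\eta_k$ gives
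\[
\re\lambda_k\le-\frac12\la(M+M^*)\eta_k,\eta_k\ra+o(1)\to0,
\]
a contradiction. Hence $\LL_\nu$ has an eigenvalue in $\Gamma$ for all small $\nu>0$.

By the fractional Leibniz rule, $U\cdot\nabla$ is bounded from $\dot H^{1/2}$ to $\dot H^{-1/2}$. The operator $M$ is compact between these spaces, since $\dot H^{1/2}$ embeds compactly in $L^2(B_1)$ and $L^{4/3}\subset\dot H^{-1/2}$. Thus $\Lambda^{-1/2}\LL_0\Lambda^{-1/2}$ is a compact perturbation of a bounded skew-adjoint operator on $L^2$, and it has at most countably many positive eigenvalues. Choose a small $\nu>0$ which is not one of them, and replace $\Theta$ by $\Theta/\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:insert}]
Let $\Theta$ and $\mu_*$ be as in Lemma~\ref{lem:viscous}, and write $A_r=A_{\vartheta+\Theta_r}$. Constants may depend on $\vartheta$. Surround the unstable eigenvalues of $A_\vartheta$ by disjoint closed discs $\Gamma_i$, centered at them and contained in the open right half-plane. Let $\Gamma_*$ be a closed disc in that half-plane, centered at $\mu_*$, which contains no other eigenvalue of $\LL_1$. We verify \eqref{eq:criterion} for $A_r$ on each $\Gamma_i$ and on $r^{-1}\Gamma_*$. For small $r$ these discs are disjoint, so this proves the proposition.

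On $\RR^2$ set
\[
T_r(y)=(\vartheta+\Theta_r)(ry),\qquad U_r(y)=\big(\RSZ^\perp(\vartheta+\Theta_r)\big)(ry).
\]
The functions $\nabla T_r$ and $U_r$ are uniformly bounded, and they converge locally uniformly to $\nabla\Theta$ and $U$. Here we use that $\RSZ^\perp\vartheta(0)=0$, because $\vartheta$ is even.

{\em Lower bound on the circles.} Suppose that along a sequence $r\to0$ we have
\[
\|\xi_r\|_{H^{1/2}}=1,\qquad\|(\lambda_r-A_r)\xi_r\|_{H^{-1/2}}\to0,
\]
where either (i) $\lambda_r\to\lambda\in\partial\Gamma_i$, or (ii) $r\lambda_r\to\mu\in\partial\Gamma_*$. In case (i) put $\mu=0$. The functions $\eta_r(y)=r^{1/2}\xi_r(ry)$ have unit $H^{1/2}$ norm on the torus $r^{-1}\TT^2$, and both $\eta_r$ and its periodic Riesz transforms are bounded in $L^4(r^{-1}\TT^2)$. Pairing the equation with $\xi_r$ gives
\begin{equation}\label{eq:pairing}
\re\lambda_r\,\|\xi_r\|_{L^2}^2+1\le C\|\xi_r\|_{L^2}^2+\int_{B_1}|\eta_r||\RSZ^\perp\eta_r||\nabla\Theta|\,dy+o(1).
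\end{equation}
We shall show that the right side tends to zero, which is absurd.

Along a subsequence $\eta_r\to\eta$ in $L^2_{loc}(\RR^2)$, and the restrictions of $\eta_r$ to the cell $r^{-1}[-\pi,\pi]^2$ converge to $\eta$ weakly in $L^4(\RR^2)$. By Fatou's lemma $\eta\in\dot H^{1/2}(\RR^2)$. For $\phi\in C_c^\infty(\RR^2)$, the periodic and Euclidean versions of $\RSZ\phi$ and $\Lambda\phi$ differ by $O(r^2)$ uniformly on the cell, hence by $O(r^{1/2})$ in $L^{4/3}$ of the cell. Therefore $\RSZ^\perp\eta_r\to\RSZ^\perp\eta$ weakly in $L^4_{loc}$, and $\Lambda\eta_r\to\Lambda\eta$ in distributions. We test the equation with $r^{-1/2}\phi(x/r)$, which is bounded in $H^{1/2}$, and obtain in the limit
\[
(\mu-\LL_1)\eta=0 .
\]

In case (i), $\eta=0$ by the injectivity in Lemma~\ref{lem:viscous}. Moreover $(A_r-A_\vartheta)\xi_r=-\nabla\cdot(\xi_r\RSZ^\perp\Theta_r+\Theta_r\RSZ^\perp\xi_r)$ tends to zero in distributions, since $\Theta_r\to0$ in $L^2$. Every weak limit of $\xi_r$ thus lies in the kernel of $\lambda-A_\vartheta$ and vanishes. Hence $\xi_r\to0$ in $L^2$.

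In case (ii), the right side of \eqref{eq:pairing} is bounded, so $\|\xi_r\|_{L^2}^2\le Cr$. Thus $\xi_r\to0$ in $L^2$, and $\eta_r$ is bounded in $L^2(r^{-1}\TT^2)$. It follows that $\eta\in H^{1/2}(\RR^2)$, and $\eta=0$ because $\mu$ is not an eigenvalue of $\LL_1$.

In both cases the right side of \eqref{eq:pairing} tends to zero. So $m$ stays bounded away from zero on all the circles as $r\to0$.

{\em Upper bound at the centers.} If $\xi$ is an eigenfunction of $A_\vartheta$, then it is smooth, and $(A_r-A_\vartheta)\xi\to0$ in $L^{4/3}\subset H^{-1/2}$. Hence $m\to0$ at the center of each $\Gamma_i$.

Now let $\eta_*\in H^{1/2}(\RR^2)$ be an eigenfunction of $\LL_1$ for $\mu_*$. Since $\eta_*=\mu_*^{-1}\LL_1\eta_*$, it also belongs to $\dot H^{-1/2}$. Given $\eps>0$, we approximate it in $\dot H^{1/2}\cap\dot H^{-1/2}$ by a function $\zeta\ne0$ with $\hat\zeta\in C_c^\infty(\RR^2\setminus\{0\})$, so closely that
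\[
\omega=(\mu_*-\LL_1)\zeta\qquad\mbox{satisfies}\qquad\|\omega\|_{\dot H^{-1/2}}\le\eps\|\zeta\|_{\dot H^{1/2}} .
\]
Note that $\omega$ is a Schwartz function with zero integral. For a function $\phi$ on $\RR^2$, denote by $[\phi]_r$ the periodization of $r^{-1/2}\phi(x/r)$. Then
\[
(r^{-1}\mu_*-A_r)[\zeta]_r=r^{-1}[\omega]_r+r^{-1}[e_r]_r,\qquad e_r=(U_r-U)\cdot\nabla\zeta+\RSZ^\perp\zeta\cdot(\nabla T_r-\nabla\Theta).
\]
We have $\sup_y(1+|y|)^3|e_r(y)|\to0$, so $r^{-1}[e_r]_r\to0$ in $L^{4/3}(\TT^2)$. By Poisson summation and convergence of Riemann sums,
\[
\|[\zeta]_r\|_{H^{1/2}}\to\|\zeta\|_{\dot H^{1/2}},\qquad\|r^{-1}[\omega]_r\|_{H^{-1/2}}\to\|\omega\|_{\dot H^{-1/2}} .
\]
Thus $\limsup_{r\to0}m(r^{-1}\mu_*)\le\eps$. As $\eps$ is arbitrary, \eqref{eq:criterion} applies on every disc for small $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyperbolic}]
For $a$ in a complex neighborhood of $[0,1]$, the operators $-A_{a\vartheta}$ are given by closed sectorial forms on $H^{1/2}$ which depend affinely on $a$. They form a holomorphic family of type (B) with compact resolvent~\cite[Chapter~VII]{Kat76}. Eigenvalues therefore vary continuously, which gives the second assertion.

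Let $\Sigma$ be the set of $a\in[0,1]$ for which there is a $\lambda$ such that both $\lambda$ and $-\lambda$ are eigenvalues of $A_{a\vartheta}$. Since the operators are real, $a\vartheta$ is hyperbolic when $a\notin\Sigma$. All the spectra lie in a fixed sector $|\im\lambda|\le C(C-\re\lambda)$, so any such $\lambda$ lies in a fixed disc. Given $a_0\in[0,1]$, enlarge this disc so that its boundary avoids the spectrum of $A_{a_0\vartheta}$. For $a$ near $a_0$, the eigenvalues in the disc are the roots of a monic polynomial $p_a$ whose coefficients are analytic in $a$. Near $a_0$, the set $\Sigma$ is then the zero set of an analytic function, namely the resultant of $p_a(\lambda)$ and $p_a(-\lambda)$. It follows that $\Sigma$ is closed, and that its set of accumulation points is both open and closed in $[0,1]$. Since $A_0=-\Lambda$, we have $0\notin\Sigma$. Hence $\Sigma$ has no accumulation points, and is finite.
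\end{proof}

\end{document}
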